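\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notationdefinition}[lem]{Definition/Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\alt}{\operatorname{Alt}}
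\newcommand{\GL}{\operatorname{GL}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\catw}{\mathcal{W}}
\newcommand{\catt}{\mathcal{T}}
\newcommand{\wti}{\widetilde}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Semidualizing modules and the Tachikawa conjecture]
{Vanishing of cohomology for semidualizing modules and the commutative Tachikawa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must a semidualizing module $C$ over a local ring $R$ be free when
$\ext^{\geq 1}_R(C,R)=0$? For dualizing modules this is the commutative
Tachikawa conjecture. We give a positive answer over Cohen--Macaulay rings in
which $2$ is a unit and which deform to generically graded rings. In all
characteristics, we prove the stronger asymptotic form of the conjecture for
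graded fiber products over an arbitrary local base, and for trivial extensions
by modules that are not semidualizing. The remaining trivial extensions yield a
reformulation of the conjecture in terms of semidualizing modules.
The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

Tachikawa conjectured that a finite dimensional algebra is self-injective if its
injective modules have no higher extensions by its projective modules. Avramov,
Buchweitz and \c Sega~\cite{abs} formulated a version for a commutative
noetherian local ring $R$ with a dualizing complex $D$, shifted so that its lowest
nonzero homology is in degree $0$:
\begin{equation} \tag{T}
\text{if $\ext^i_R(D,R)=0$ for all $i\geq 1$, then $R$ is Gorenstein.}
\end{equation}
The \emph{asymptotic form} of (T) assumes the vanishing only for $i\gg 0$.
The noncommutative conjectures of Tachikawa and of Auslander and Reiten have
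recently been disproved; see~\cite{em,openai}. For commutative rings, (T) is known
when $R$ is generically Gorenstein or deforms to such a ring, when $R$ is Golod, and
when the cube of the maximal ideal is zero; see~\cite{abs,hh,hsv}. Lyle, Monta\~no and
Sather-Wagstaff~\cite{lms} prove it for positively graded algebras over a field
of characteristic different from $2$. See~\cite{bm} for recent examples.

The modules $\ext^i_R(D,R)$ also arise in relative homological algebra.
Sather-Wagstaff, Sharif and White~\cite[(5.3)]{ssw} use their nonvanishing to
show that the relative cohomology theories defined by $D$-projective and
$D$-injective modules are not balanced. Those theories are defined for every
\emph{semidualizing} module, that is, for every finitely generated module $C$ with
$\Hom_R(C,C)\cong R$ and $\ext^{\geq 1}_R(C,C)=0$.

This suggests two problems. Does (T) hold with $D$ replaced by an arbitrary
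semidualizing module? (This is the Auslander--Reiten conjecture for such
modules.) And for which rings does the asymptotic form hold?
We fall short of a complete answer to either one, and
Remark~\ref{left} records what remains.

Sections~\ref{secalt} and~\ref{secgraded} treat the first problem. Call a
Cohen--Macaulay ring \emph{generically gradable} if each of its localizations at a
minimal prime is Gorenstein or has a flat local extension that is a positively
graded algebra of finite dimension over a field. The following result is
Theorem~\ref{deform}. It extends the theorem of~\cite{lms} to all semidualizing
modules and to rings that need not be graded.

\begin{intthm} \label{introA}
Let $R$ be a Cohen--Macaulay local ring in which $2$ is a unit. Assume that $R$ is
generically gradable, or that $\widehat R\cong Q/(\x)$ for a generically gradable
complete local ring $Q$ and a $Q$-regular sequence $\x$. For a semidualizing
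$R$-module $C$, the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $C\cong R$.
\item $\ext^{\geq 1}_R(C,R)=0$.
\item $\tor^R_{\geq 1}(C,C)=0$, and $C\otimes_RC$ is maximal Cohen--Macaulay.
\end{enumerate}
\end{intthm}

Sections~\ref{secbase} and~\ref{secdual} treat the second problem. Eventual
vanishing of Tor is understood over trivial extensions by the residue field, by
Nasseh and Yoshino~\cite{ny} (see also~\cite{ains}), and over fiber products taken
over the residue field, by Nasseh and Sather-Wagstaff~\cite{nsw}. In both cases it
forces finite projective dimension. That conclusion fails when the residue field is
replaced by an arbitrary local ring. Theorem~\ref{friendly} gives a substitute,
in which one bounds internal degrees instead of homological degrees. It yields the
next result, which is contained in Theorem~\ref{asymptotic} and
Proposition~\ref{nogaps}.

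\begin{intthm} \label{introB}
Let $A$ be a local ring with a dualizing complex. Let $R=\bigoplus_{w\geq 0}R_w$ be a
module-finite graded $A$-algebra with $R_0=A$, and let $D$ be a dualizing complex
for $R$. Then $\ext^i_R(D,R)\neq 0$ for infinitely many $i$ in each of the
following cases.
\begin{enumerate}[\quad\rm(a)]
\item The ideal $R_+=\bigoplus_{w\geq 1}R_w$ is a direct sum of two nonzero homogeneous ideals.
\item $R=A\ltimes X$, where $X$ is a nonzero $A$-module that is not semidualizing.
\end{enumerate}
If $A$ is artinian in case~\emph{(b)}, then $\ext^i_R(D,R)\neq 0$ for all $i\gg 0$,
and the lengths of these modules grow exponentially unless $X$ is cyclic.
\end{intthm}

The case excluded from part~(b) is as hard as the conjecture. The following is
Corollary~\ref{equiv}.

\begin{intthm} \label{introC}
The following statements are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item Every artinian local ring satisfies \emph{(T)}.
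\item Over every artinian local ring $A$, each semidualizing module $C$ such that
$\ext^{i}_A(C,A)=0=\tor^A_{i}(C,C)$ for all $i\geq 1$ is free.
\end{enumerate}
They remain equivalent when all vanishing is assumed only for $i\gg 0$.
\end{intthm}

\section{Complexes and Semidualizing Modules} \label{secprelim}

This section fixes notation and collects the results that we cite.

\begin{notationdefinition}
All rings are commutative and noetherian, and complexes are indexed homologically.
The suspension of a complex $Y$ is $\shift Y$, and $\inf Y$ and $\sup Y$ are the
infimum and supremum of $\{i\mid\HH_i(Y)\neq 0\}$. We call $Y$
\emph{degreewise finite} if each $\HH_i(Y)$ is finitely generated and $\HH_i(Y)=0$
for $i\ll 0$, and \emph{homologically finite} if $\bigoplus_i\HH_i(Y)$ is finitely
generated. The symbol $\simeq$ denotes an isomorphism in the derived category.
\end{notationdefinition}

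Parts (a) and (b) of the next fact can be found in~\cite[Appendix]{gd}. Part (c) follows
from Nakayama's lemma, applied to one element of the sequence at a time.

\begin{fact} \label{nak}
Let $A$ be a local ring, and let $Y$ and $Z$ be degreewise finite complexes that
are not exact.
\begin{enumerate}[\quad\rm(a)]
\item \label{nak1}
One has $\inf(Y\lotimes_AZ)=\inf Y+\inf Z$, and the homology in this degree is
$\HH_{\inf Y}(Y)\otimes_A\HH_{\inf Z}(Z)$.
\item \label{nak2}
If $Z$ is homologically finite, then $\rhom_A(Y,Z)$ is not exact. If in addition each
$\HH_i(Y)$ has finite length, then the least $i$ with $\ext^i_A(Y,Z)\neq 0$ is
$\inf Y+\depth Z$.
\item \label{nak3}
Let $K$ be the Koszul complex on a sequence in the maximal ideal, and let $W$ be a complex with
finitely generated homology modules. If $\HH_i(K\otimes_AW)=0$, then $\HH_i(W)=0$.
\end{enumerate}
\end{fact}

\begin{defn}
A homologically finite $R$-complex $C$ is \emph{semidualizing} if the homothety
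morphism $R\to\rhom_R(C,C)$ is an isomorphism. It is \emph{dualizing} if it also
has finite injective dimension. Over a local ring, a dualizing complex is unique up
to suspension.
\end{defn}

The following properties are from~\cite{sdc}.

\begin{fact} \label{sd}
Let $C$ be a semidualizing module over a local ring $R$.
\begin{enumerate}[\quad\rm(a)]
\item \label{sd1}
The semidualizing property is preserved by localization and flat base change, and
$\depth C_\p=\depth R_\p$ for each prime $\p$.
\item \label{sd2}
If $C$ is cyclic, or if $R$ is Gorenstein, then $C\cong R$.
\item \label{sd3}
If $E$ is a dualizing complex, then $\rhom_R(C,E)$ is semidualizing, and the
evaluation morphism $C\lotimes_R\rhom_R(C,E)\to E$ is an isomorphism.
\end{enumerate}
\end{fact}

\begin{lem} \label{lift}
Let $Q$ be a complete Cohen--Macaulay local ring, let $\x$ be a $Q$-regular sequence, and
set $R=Q/(\x)$. For each semidualizing $R$-module $C$ there is a semidualizing
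$Q$-module $\wti C$ with $R\lotimes_Q\wti C\simeq C$. If $C$ satisfies condition
\emph{(ii)} or \emph{(iii)} of Theorem~\ref{introA}, then $\wti C$ satisfies the same
condition over $Q$.
\end{lem}

\begin{proof}
Since $\ext^2_R(C,C)=0$, the lifting theorem~\cite[(1.7)]{ads} provides a finitely
generated $Q$-module $\wti C$ with $R\lotimes_Q\wti C\simeq C$. The Koszul complex
$K$ on $\x$ resolves $R$, so there are isomorphisms
\begin{align*}
K\otimes_Q\rhom_Q(\wti C,\wti C)&\simeq\rhom_R(C,C),\\
K\otimes_Q\rhom_Q(\wti C,Q)&\simeq\rhom_R(C,R),\\
K\otimes_Q(\wti C\lotimes_Q\wti C)&\simeq C\lotimes_RC.
\end{align*}
Apply Fact~\ref{nak}\eqref{nak3} to the cone of the homothety morphism of $\wti C$.
The first isomorphism then shows that $\wti C$ is semidualizing. In the same way,
the second shows that (ii) lifts. Under (iii), the third shows that
$\tor^Q_{\geq 1}(\wti C,\wti C)=0$, and then that $\x$ is regular on
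$\wti C\otimes_Q\wti C$ with quotient $C\otimes_RC$. Hence (iii) lifts.
\end{proof}

\section{Alternating Squares} \label{secalt}

In this section $R$ is a local ring in which $2$ is a unit. The idea of
studying (T) through exterior squares is due to~\cite{lms}.

\begin{notationdefinition} \label{altdef}
Let $F$ be a free resolution of a finitely generated $R$-module $C$. The formula
$a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$ defines an involution of the complex
$F\otimes_RF$. Its $(-1)$-eigenspace $\alt(F)$ is a direct summand of
$F\otimes_RF$, and $\HH_0(\alt(F))\cong\bigwedge^2C$.

If $C_\p\cong R_\p$, then $\alt(F)_\p$ is exact, because the quasiisomorphism
$F_\p\otimes F_\p\to C_\p\otimes C_\p$ is equivariant and the involution is the
identity on its target.
\end{notationdefinition}

\begin{lem} \label{summand}
Let $C$ be a semidualizing $R$-module with free resolution $F$.
\begin{enumerate}[\quad\rm(a)]
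\item \label{summand1}
The support of $\bigwedge^2C$ is $\{\p\mid C_\p\ncong R_\p\}$.
\item \label{summand2}
The complex $\Hom_R(\alt(F),C)$ is a direct summand of $\rhom_R(C,R)$.
\item \label{summand3}
If $\p$ is minimal in $\supp(\bigwedge^2C)$ and $g=\depth R_\p$, then
$\ext^g_R(C,R)_\p\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{summand1} The module $\bigwedge^2C_\p$ is zero precisely when $C_\p$ is
cyclic. Now use Fact~\ref{sd}.

\eqref{summand2} One has
$\rhom_R(C,R)\simeq\rhom_R(C,\rhom_R(C,C))\simeq\Hom_R(F\otimes_RF,C)$.

\eqref{summand3} Localize at $\p$. Then $C$ is free on the punctured spectrum, so the
homology modules of $\alt(F)$ have finite length. Also $\inf\alt(F)=0$ and
$\depth C=g$. Fact~\ref{nak}\eqref{nak2} gives $\ext^g_R(\alt(F),C)\neq 0$, and
part~\eqref{summand2} completes the proof.
\end{proof}

The same summand detects the failure of balance. We use the relative cohomology
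functors $\ext_{\mathcal P_C}$ and $\ext_{\mathcal I_C}$ of~\cite[Section 3]{ssw}. The
example~\cite[(5.3)]{ssw} treats the case where $C$ is dualizing and $R$ is
Gorenstein on the punctured spectrum.

\begin{cor} \label{balance}
Let $C\ncong R$ be a semidualizing module that is free at each associated prime of $R$.
For some $g\geq 1$ one has
$\ext^g_{\mathcal P_C}(C,R)=0\neq\ext^g_{\mathcal I_C}(C,R)$.
\end{cor}

\begin{proof}
Let $g$ be the least value of $\depth R_\p=\depth C_\p$ on $\supp(\bigwedge^2C)$.
Then $g\geq 1$ and $\ext^g_R(\bigwedge^2C,C)\neq 0$. This module is a summand of
$\ext^g_R(C\otimes_RC,C)$, which is isomorphic to $\ext^g_{\mathcal I_C}(C,R)$
by~\cite[(4.1)]{tw}. The vanishing holds because $C$ is $C$-projective.
\end{proof}

\section{Graded Rings and Their Specializations} \label{secgraded}

This section proves Theorem~\ref{introA}. A semidualizing module over a graded
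ring does not come with a grading, so we first produce one. The argument is a
standard one.

\begin{lem} \label{gradable}
Let $S=\bigoplus_{j\geq 0}S_j$ be a finite dimensional graded algebra over an
algebraically closed field $k=S_0$. Let $C$ be a finitely generated $S$-module with
$\ext^1_S(C,C)=0$. After all degrees in $S$ are multiplied by a suitable positive
integer, $C$ admits the structure of a graded $S$-module.
\end{lem}

\begin{proof}
Set $n=\dim_kC$, and regard $C$ as a point $\rho$ of the variety of algebra homomorphisms
$S\to\operatorname{End}_k(k^n)$. The group $\GL_n$ acts on this variety by
conjugation. The grading of $S$ gives a commuting action of $\mathbb G_m$.

By Voigt's lemma~\cite[Section 1]{gabriel}, the condition $\ext^1_S(C,C)=0$ implies that
the $\GL_n$-orbit of $\rho$ is open. The elements of $\mathbb G_m$ that preserve
this orbit therefore form an open subgroup, which must be all of $\mathbb G_m$. Thus the
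stabilizer of $\rho$ in $\GL_n\times\mathbb G_m$ maps onto $\mathbb G_m$.

By~\cite[(11.14)]{borel}, a maximal torus of the stabilizer also maps onto
$\mathbb G_m$. Hence there are an integer $N\geq 1$ and a cocharacter
$\lambda\colon\mathbb G_m\to\GL_n$ with
$\lambda(t)\rho(a)\lambda(t)^{-1}=t^{Nj}\rho(a)$ for all $a\in S_j$. The weight spaces
of $\lambda$ give the desired grading.
\end{proof}

\begin{prop} \label{artinian}
Let $S=\bigoplus_{j\geq 0}S_j$ be a finite dimensional graded algebra over a field
$k=S_0$ of characteristic different from $2$, and let $C$ be a semidualizing
$S$-module. If $\ext^{\geq 1}_S(C,S)=0$ or $\tor^S_{\geq 1}(C,C)=0$, then $C\cong S$.
\end{prop}

\begin{proof}
By flat base change we may assume that $k$ is algebraically closed, and by
Lemma~\ref{gradable} that $C$ is graded. Write $H_L(t)$ for the Hilbert series of a
graded module $L$. Let $F$ be the minimal graded free resolution of $C$, with
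$F_i=\bigoplus_jS(-j)^{\beta_{ij}}$, and set
$$P(t)=\sum_{i,j}(-1)^i\beta_{ij}t^j.$$
By minimality, the least degree of a generator of $F_i$ tends to infinity with $i$.
So $P(t)$ is a Laurent series, and each complex considered below has finite
dimension in each internal degree.

Euler characteristics of $F$ and of $\Hom_S(F,C)$ give
$$H_C(t)=P(t)H_S(t)\qquad\text{and}\qquad H_S(t)=P(t^{-1})H_C(t).$$
Hence $P$ is a rational function with $P(t)P(t^{-1})=1$. It is defined at $t=1$,
where its value $\len(C)/\len(S)$ is positive. It follows that $P(1)=1$.

The complex $\alt(F)$ is the direct sum of one copy of $F_i\otimes_SF_{i'}$ for each
$i<i'$, the exterior square of $F_i$ for each even $i$, and the symmetric square of
$F_i$ for each odd $i$. The alternating generating series of its ranks is therefore
$$P_2(t)=\tfrac12\bigl(P(t)^2-P(t^2)\bigr),$$
and this rational function vanishes at $t=1$.

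Set $L=\bigwedge^2C$. If $\tor^S_{\geq 1}(C,C)=0$, then $\alt(F)$ resolves $L$. So
$H_L(t)=P_2(t)H_S(t)$, and evaluation at $t=1$ gives $L=0$. If
$\ext^{\geq 1}_S(C,S)=0$, then Lemma~\ref{summand}\eqref{summand2} shows that the only
homology of $\Hom_S(\alt(F),C)$ is $\Hom_S(L,C)$. So
$$H_{\Hom_S(L,C)}(t)=P_2(t^{-1})H_C(t),$$
and evaluation at $t=1$ gives $\Hom_S(L,C)=0$. As $S$ is artinian and $C\neq 0$, we
again have $L=0$. In either case Lemma~\ref{summand}\eqref{summand1} yields $C\cong S$.
\end{proof}

\begin{thm} \label{deform}
Under the hypotheses of Theorem~\ref{introA}, conditions \emph{(i)}, \emph{(ii)} and
\emph{(iii)} are equivalent.
\end{thm}

\begin{proof}
Condition (i) implies the others. Each condition is preserved and reflected by
completion. A local ring $Q$ as in the statement is Cohen--Macaulay, and $2$ is a unit
in it. If the lift $\wti C$ from Lemma~\ref{lift} is free, then so is $C$. We may thus
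assume that $R$ is generically gradable.

Suppose that (ii) or (iii) holds and that $C\ncong R$. We claim that
$\supp(\bigwedge^2C)$ contains a minimal prime $\p$ of $R$. Under (ii), choose $\p$
minimal in this support. Lemma~\ref{summand}\eqref{summand3} forces
$\depth R_\p=0$, and so $\p$ is a minimal prime because $R$ is Cohen--Macaulay. Under
(iii), the claim holds because $\bigwedge^2C$ is a nonzero summand of the maximal
Cohen--Macaulay module $C\otimes_RC$.

Now $C_\p\ncong R_\p$, so $R_\p$ is not Gorenstein. Hence there is a flat local
homomorphism $R_\p\to S$ with $S$ as in Proposition~\ref{artinian}. The module
$S\otimes_{R_\p}C_\p$ is semidualizing and not cyclic, and it inherits the
vanishing of Ext or of Tor. This contradicts Proposition~\ref{artinian}.
\end{proof}

\begin{ex} \label{family}
Let $k$ be a field of characteristic different from $2$. Let $Q$ be a finite flat local
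$k[\![t]\!]$-algebra whose geometric generic fiber is a product of local
algebras, each of which is Gorenstein or positively graded. Then $Q$ is complete and
generically gradable, so Theorem~\ref{deform} applies to $R=Q/tQ$. In particular,
$R$ satisfies (T). Here $R$ need not be graded, and the generic fiber need not be
Gorenstein.
\end{ex}

\section{Gradings over an Arbitrary Base} \label{secbase}

From now on $A$ is a local ring and $R=\bigoplus_{w=0}^sR_w$ is a module-finite graded
$A$-algebra with $R_0=A$ and $R_s\neq 0$, where $s\geq 1$. Thus $R$ is local. There is
no restriction on the characteristic. To keep the two gradings apart, we call the
internal degree the \emph{weight}.

\begin{notationdefinition} \label{weights}
The differential of a \emph{graded complex} $M$ preserves weights. Each component
$M_w$ is then an $A$-complex, and $M_{\geq u}=\bigoplus_{w\geq u}M_w$ is an
$R$-subcomplex. We say that $M$ is \emph{weight-finite} if $M_w$ is exact for all but
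finitely many $w$. Let $\catw$ be the class of graded complexes that are
weight-finite and degreewise finite. It contains each homologically finite graded
complex.

If $M$ is in $\catw$, then $M\simeq M_{\geq a}/M_{\geq b}$ for suitable $a$ and $b$. So $M$
has a minimal graded free resolution $F$ whose basis elements have weight at least
$a$. For each $u$, the basis elements of weight less than $u$ span a subcomplex
$F^{<u}$.

We say that $M$ is \emph{weight-perfect} if $A\lotimes_RM$ is weight-finite. Since
$A\otimes_RF$ is a minimal complex of free $A$-modules, this means that $F=F^{<u}$ for
some $u$. For example, if $Z$ is a bounded below complex of finitely generated free
$A$-modules, placed in one weight, then $R\otimes_AZ$ is weight-perfect.
\end{notationdefinition}

\begin{lem} \label{thick}
Fix $M$ in $\catw$. Let $\catt$ be the class of all $N$ in $\catw$ such that
$M\lotimes_RN$ is weight-finite.
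\begin{enumerate}[\quad\rm(a)]
\item \label{thick1}
The class $\catt$ is closed under suspensions, shifts of weight, cones and direct
summands. It contains every weight-perfect complex.
\item \label{thick2}
Let $N$ be in $\catw$, and let $Z$ be a degreewise finite $A$-complex that is not exact,
placed in one weight. If $N\lotimes_AZ$ is in $\catt$, then so is $N$.
\item \label{thick3}
The module $A=R/R_+$ is in $\catt$ if and only if $M$ is weight-perfect.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{thick1} The closure properties are clear. Let $F$ be the minimal resolution of
a weight-perfect complex, and replace $M$ by $M_{\geq a}/M_{\geq b}$. Then
$M\otimes_RF$ is nonzero in only finitely many weights.

\eqref{thick2} One has $M\lotimes_R(N\lotimes_AZ)\simeq(M\lotimes_RN)\lotimes_AZ$. Apply
Fact~\ref{nak}\eqref{nak1} in each weight.

\eqref{thick3} This is the definition.
\end{proof}

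\begin{lem} \label{split}
Assume that $R_+=I\oplus J$ for homogeneous ideals $I$ and $J$, and let $\catt$ be as in
Lemma~\ref{thick}. If $\catt$ contains a complex $L$ that is not exact and satisfies
$IL=0$, then $I$ is in $\catt$.
\end{lem}

\begin{proof}
Let $v$ be the least weight such that $L_v$ is not exact, and replace $L$ by the
quasiisomorphic subcomplex $L_{\geq v}$. Choose a minimal $A$-free resolution $Z\to L_v$,
with $Z$ placed in weight $v$, and extend it to a morphism
$\varphi\colon R\otimes_AZ\to L$. By Lemma~\ref{thick}\eqref{thick1}, the complex
$\cone(\varphi)$ is in $\catt$.

This cone is exact in weight $v$, so it is quasiisomorphic to its subcomplex of
weights greater than $v$. That subcomplex is the cone of
$R_+\otimes_AZ\to L_{\geq v+1}$. Since $IL=0$, the map $\varphi$ vanishes on
$I\otimes_AZ$, and we obtain
$$\cone(\varphi)\simeq\shift(I\otimes_AZ)\oplus\cone\bigl(J\otimes_AZ\to L_{\geq v+1}\bigr).$$
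Hence $I\otimes_AZ$ is in $\catt$, and Lemma~\ref{thick}\eqref{thick2} applies.
\end{proof}

The next theorem is the main result of this section. When $A$ is a field, its proof
comes down to the decomposition of syzygies over a fiber product due to Dress and
Kr\"amer~\cite{dk}, which is also the tool used in~\cite{nsw}.

\begin{thm} \label{friendly}
Assume that $(R_+)^2=0$, or that $R_+$ is a direct sum of two nonzero homogeneous ideals.
Let $M$ and $N$ be in $\catw$. If $M\lotimes_RN$ is weight-finite, then $M$ or $N$ is
weight-perfect.
\end{thm}

\begin{proof}
Assume that $N$ is not weight-perfect. With $\catt$ as in Lemma~\ref{thick}, we must show
that $A$ is in $\catt$.

Let $F$ be the minimal resolution of $N$. Choose $u$ so that $N_w$ is exact for all
$w\geq u$, and set $G=F^{<u}$ and $N'=G_{\geq u}$. The complexes $G$ and $F$ agree in
weights less than $u$, so
$$G/N'=F/F_{\geq u}\simeq N.$$
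The complex $G$ is weight-perfect and $N$ is in $\catt$, so $N'$ is in $\catt$. Also $N'$ is
not exact, for otherwise $N\simeq G$ would be weight-perfect. Finally, the basis
elements of $G$ have weight less than $u$, so $N'=(R_+G)_{\geq u}$.

Suppose first that $(R_+)^2=0$. Then $R_+N'=0$, so $N'$ is the direct sum of the
$R$-complexes $N'_w$. One of them, say $Z$, is not exact. As
$Z\simeq A\lotimes_AZ$ is in $\catt$, Lemma~\ref{thick}\eqref{thick2} shows that $A$ is
in $\catt$.

Now suppose that $R_+=I\oplus J$ with $I$ and $J$ nonzero. Then $IJ=0$, and
$$N'=(IG)_{\geq u}\oplus(JG)_{\geq u}$$
as $R$-complexes. By symmetry we may assume that the second summand is not exact. It is
annihilated by $I$, so Lemma~\ref{split} shows that $I$ is in $\catt$. The module $I$ is
nonzero and annihilated by $J$, so the same lemma, with the two ideals exchanged, shows
that $J$ is in $\catt$. Thus $R_+$ is in $\catt$, and so is $A=R/R_+$.
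\end{proof}

For semidualizing complexes, being weight-perfect is very restrictive.

\begin{lem} \label{extended}
Let $C$ be a graded semidualizing $R$-complex that is weight-perfect, and let $a$ be the
least weight such that $C_a$ is not exact. Then $C_a$ is a semidualizing $A$-complex,
and all basis elements of the minimal resolution of $C$ have weight $a$. In particular,
$C\simeq R\lotimes_AC_a$.
\end{lem}

\begin{proof}
We may assume that $C$ is bounded and that $C=C_{\geq a}$. Let $F$ be its minimal
resolution, and write $A\otimes_RF=\bigoplus_{w=a}^bY_w$ with $Y_b\neq 0$. Note that
$Y_a=F_a\simeq C_a$.

A homomorphism from $F$ to $C$ of weight $a-b$ annihilates each basis element of weight
less than $b$. It follows that
$$\Hom_R(F,C)_{a-b}\cong\Hom_A(Y_b,C_a),$$
and this complex is not exact by Fact~\ref{nak}\eqref{nak2}. On the other hand, the
homothety $R\to\Hom_R(F,C)$ is a quasiisomorphism that preserves weights, and $R$ has no
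negative weights. Hence $a=b$ and $F=R\otimes_AY_a$. In weight $0$, the homothety is
the map $A\to\Hom_A(Y_a,C_a)$, so $C_a$ is semidualizing.
\end{proof}

\section{Cohomology of the Dualizing Complex} \label{secdual}

We keep the notation of Section~\ref{secbase} and assume that $A$ has a dualizing
complex $E$, which we take to be a bounded complex of injective modules. Then
$D=\Hom_A(R,E)$ is a graded dualizing complex for $R$, with $D_{-w}=\Hom_A(R_w,E)$.

\begin{lem} \label{exttoweights}
Let $M$ be a homologically finite graded complex. If $\ext^i_R(M,R)=0$ for $i\gg 0$, then
$M\lotimes_RD$ is weight-finite.
\end{lem}

\begin{proof}
Set $W=M\lotimes_RD$. Adjunction gives
$$\rhom_R(M,R)\simeq\rhom_R(M,\rhom_R(D,D))\simeq\rhom_R(W,D)\simeq\Hom_A(W,E).$$
So each $\Hom_A(W_w,E)$ is a summand of $\rhom_R(M,R)$ over $A$. If $W_w$ is not exact,
then Fact~\ref{nak}\eqref{nak2} yields $\ext^i_R(M,R)\neq 0$ for some
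$i\geq\inf W_w-\sup E$.

Each $\HH_j(W)$ is finitely generated, so it involves only finitely many weights, and
it is zero for $j\ll 0$. If infinitely many $W_w$ were not exact, then the integers
$\inf W_w$ would be unbounded above. This contradicts the hypothesis.
\end{proof}

\begin{thm} \label{asymptotic}
Assume that one of the following conditions holds.
\begin{enumerate}[\quad\rm(a)]
\item \label{asy1} $R_+$ is a direct sum of two nonzero homogeneous ideals.
\item \label{asy2} $R=A\ltimes X$, where $X=R_1$ is not a semidualizing $A$-module.
\end{enumerate}
Then every homologically finite graded complex $M$ with $\ext^i_R(M,R)=0$ for $i\gg 0$ is
weight-perfect. If $M$ is also semidualizing, then it is extended from a semidualizing
$A$-complex. Moreover, $\ext^i_R(D,R)\neq 0$ for infinitely many $i$.
\end{thm}

\begin{proof}
We claim that $D$ is not weight-perfect. Suppose that it is. The least weight of $D$ is
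$-s$, so Lemma~\ref{extended} shows that $\Hom_A(R_s,E)$ is semidualizing, and that the
minimal resolution $F\to D$ is generated in weight $-s$. The functor $\Hom_A(-,E)$ is a
duality on homologically finite complexes, so $R_s$ is a semidualizing $A$-module. In
case~\eqref{asy2} this is a contradiction.

In case~\eqref{asy1}, write $R_+=I\oplus J$. The module $R_s=I_s\oplus J_s$ has
endomorphism ring $A$, so it is indecomposable. We may assume that $J_s=0$. Consider the
restriction map
$$D=\Hom_A(R,E)\longrightarrow\Hom_A(J,E).$$
It is $R$-linear and preserves weights. It is a split surjection of $A$-complexes, and its
target is not exact, so it is nonzero in homology. But the target is zero in weight
$-s$, so the composition $F\to D\to\Hom_A(J,E)$ is zero. This contradiction proves the
claim.

If $\ext^i_R(M,R)=0$ for $i\gg 0$, then $M\lotimes_RD$ is weight-finite by
Lemma~\ref{exttoweights}. Theorem~\ref{friendly} and the claim show that $M$ is
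weight-perfect. Lemma~\ref{extended} gives the second assertion. The last assertion
follows by taking $M=D$ and using the claim once more.
\end{proof}

\begin{ex}
Let $\mathfrak a$ and $\mathfrak b$ be proper ideals of $A$, and let $m,n\geq 2$. The ring
$$R=A[y,z]/(yz,\,y^m,\,z^n,\,\mathfrak ay,\,\mathfrak bz)$$
has $R_+=yR\oplus zR$. It therefore satisfies the asymptotic form of (T), whether or not
$A$ does.
\end{ex}

Over an artinian base we can locate the nonvanishing. In the rest of the paper, when $A$
is artinian, $E$ is the injective hull of the residue field and $(-)^\vee=\Hom_A(-,E)$.

\begin{prop} \label{nogaps}
Assume that $A$ is artinian and that $R=A\ltimes X$, where $X$ is not semidualizing. Let
$\nu$ be the minimal number of generators of $X$, and let $K$ be the cone of the evaluation
morphism $X\lotimes_AX^\vee\to E$. Then $\kappa=\inf K$ is finite, and
$$\len\ext^i_R(D,R)\geq\nu^{\,i-2\kappa}\qquad\text{for all $i\geq 2\kappa$.}$$
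\end{prop}

\begin{proof}
The dual of the evaluation morphism is the homothety $A\to\rhom_A(X,X)$, so $K$ is not
exact. The module $D$ consists of $X^\vee$ in weight $-1$ and $E$ in weight $0$. The cone
of $R\lotimes_AX^\vee\to D$ is exact in weight $-1$, and its component of weight $0$ is a
subcomplex annihilated by $X$. This gives a triangle of graded complexes
$$R\lotimes_AX^\vee\to D\to K\to\shift(R\lotimes_AX^\vee),$$
with $K$ in weight $0$.

Tensoring the first term with $D$, or with $A$, gives a complex of negative weights. So for
each $w\geq 0$ we have
$$(D\lotimes_RD)_w\simeq K\lotimes_A(A\lotimes_RD)_w
\simeq K\lotimes_AK\lotimes_A(A\lotimes_RA)_w.$$
The exact sequence $0\to X\to R\to A\to 0$ yields
$(A\lotimes_RA)_{w}\simeq\shift X\lotimes_A(A\lotimes_RA)_{w-1}$ for $w\geq 1$. Hence
$(A\lotimes_RA)_w$ is the $w$th derived tensor power of $\shift X$.

By Fact~\ref{nak}\eqref{nak1}, the module $\tor^R_{2\kappa+w}(D,D)$ has the $A$-module
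$$\HH_\kappa(K)\otimes_A\HH_\kappa(K)\otimes_AX^{\otimes w}$$
as a summand, and this needs at least $\nu^w$ generators. To finish, use the isomorphisms
$\ext^i_R(D,R)\cong\tor^R_i(D,D)^\vee$.
\end{proof}

It remains to consider trivial extensions by semidualizing modules. The description of
their dualizing complexes is well known; it goes back to Reiten~\cite{reiten} in the case
where the module is dualizing.

\begin{lem} \label{sdcase}
Let $R=A\ltimes X$ with $X$ semidualizing, and set $C=\Hom_A(X,E)$. Then
$D\simeq R\lotimes_AC$, and for each $i$ one has
$$\ext^i_R(D,R)\cong\ext^i_A(C,A)\oplus\ext^i_A(C,X).$$
\end{lem}

\begin{proof}
The natural morphism $R\lotimes_AC\to D$ is the identity in weight $-1$. In weight $0$ it is
the evaluation $X\lotimes_AC\to E$, which is an isomorphism by Fact~\ref{sd}\eqref{sd3}.
Hence $\rhom_R(D,R)\simeq\rhom_A(C,A\oplus X)$.
\end{proof}

\begin{cor} \label{equiv}
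Statements \emph{(i)} and \emph{(ii)} of Theorem~\ref{introC} are equivalent, and so are
their asymptotic forms.
\end{cor}

\begin{proof}
For an artinian local ring $A$ one has $\ext^i_A(E,A)\cong\tor^A_i(E,E)^\vee$. So (ii),
applied to $C=E$, implies (i).

Conversely, let $C$ be as in (ii). Set $X=C^\vee$ and $R=A\ltimes X$. Then $X$ is
semidualizing, $X^\vee\cong C$, and $\ext^i_A(C,X)\cong\tor^A_i(C,C)^\vee$.
Lemma~\ref{sdcase} shows that $\ext^i_R(D,R)=0$ in the assumed range. By (i) the ring $R$ is
Gorenstein, so $D\cong R\otimes_AC$ is cyclic. Thus $C$ is cyclic, and $C\cong A$.
\end{proof}

\begin{disc} \label{left}
Let $S$ be an artinian local ring in which $2$ is a unit, and suppose that $S$ violates (T).
By Theorem~\ref{deform}, no deformation of $S$ is generically gradable. By
Theorem~\ref{asymptotic}, $S$ is not a nontrivial graded fiber product over any base. If
$S=A\ltimes X$ with $X\neq 0$, then $X$ is semidualizing, and $X^\vee$ violates statement
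(ii) of Theorem~\ref{introC}.

Our methods do not rule out such a ring. The proof of Proposition~\ref{artinian} computes
the length of $\bigwedge^2C$ from a Poincar\'e series in an internal degree, and we know of
no replacement for that series over a ring without a grading.
\end{disc}

\end{document}
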